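# Harmonic balls in Liouville quantum gravity via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bou-Rabee and Gwynne that the Liouville measure admits a unique growing family of harmonic balls about every point. The main step is a deterministic non-degeneracy lemma for the planar obstacle problem. It assumes only polynomial bounds on the masses of discs, and it follows from one application of the maximum principle. The probabilistic inputs are scale invariance, the moments of the mass of a disc, and Girsanov's formula.

## 1. Introduction

Let $\mu$ be a Radon measure on $\mathbb C$. Following [BG], a bounded open set $A\ni z$ is a *harmonic ball centred at $z$* if

$$\int_A f\,d\mu=\mu(A)f(z)\tag{1}$$

for all functions $f$ of the following two kinds, and hence for their sums:

1. $f$ is harmonic in a neighbourhood of $\overline A$.
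2. $f=\int G_O(\cdot,y)\,\nu(dy)$, where $G_O$ is the Green function of a bounded open set $O\supset A$, and $\nu$ is a signed Radon measure supported in $O\setminus A$.

(The condition on $O$ is printed in [BG] as $A\subset\overline O$. This is equivalent to $A\subset O$ when $O$ is the interior of its closure. In general it has to be read as $A\subset O$, since a slit through $z$ would make (1) false. For uniqueness we only use discs $O\supset\overline A$.)

Fix $\gamma\in(0,2)$ and put $Q=2/\gamma+\gamma/2$. Let $h$ be the whole-plane Gaussian free field, with covariance

$$\Gamma(x,y)=\log\frac{|x|_+|y|_+}{|x-y|},\qquad |x|_+=\max(|x|,1).$$

Its Liouville measure is $\mu_0=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon(x)}dx$, where $h_\epsilon$ denotes circle averages. For $\alpha<Q$, the Liouville measure of $h-\alpha\log|\cdot|$ is $\mu_\alpha=|\cdot|^{-\alpha\gamma}\mu_0$.

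**Theorem 1** (Bou-Rabee and Gwynne [BG, Theorem 1.1]). *Let $\alpha<Q$ and $\mu=\mu_\alpha$. Almost surely, for every $z\in\mathbb C$ there is a unique family $(\Lambda_t)_{t>0}$ of harmonic balls centred at $z$ such that:*

*(a) $\mu(\Lambda_t)=t$, $\mu(\partial\Lambda_t)=0$, and $\Lambda_t$ is the interior of its closure;*

*(b) the sets $\Lambda_t$ are bounded, connected, contain $z$, increase continuously in the Hausdorff distance, and satisfy $\bigcap_{t>0}\Lambda_t=\{z\}$.*

### Previous work

For measures with well-behaved densities, harmonic balls are classically constructed from an obstacle problem [Sa, HS, GR]. For the singular measure $\mu_\alpha$, the difficulty is to show that the resulting sets are bounded, grow continuously, and have boundaries of measure zero.

Bou-Rabee and Gwynne overcome this with a Harnack-type estimate [BG, Section 6]. Its proof uses Liouville Brownian motion and the continuity of its heat kernel, near-independence of the field across annuli, a hierarchy of "good" and "very good" annuli, and an induction over infinitely many shells. Their treatment of the boundary also uses the ergodic theorem and tail triviality. To my knowledge, theirs is the only previous proof.

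### What is new

Our proof uses none of those tools, and no result from [BG]. We deduce Theorem 1 from a deterministic theorem.

Write $B(x,r)$ for the open disc and $\mathbb D=B(0,1)$. For $K\ge1$, call a disc $B$ of radius $r$ **$K$-regular** if $\mu(B)>0$ and

$$K^{-1}s^{K}\le\frac{\mu(B(y,sr))}{\mu(B)}\le Ks^{1/K}\qquad\text{for all }y\in B,\ 0<s\le1.\tag{2}$$

**Theorem 2.** *Let $\mu$ be a Radon measure on $\mathbb C$ such that:*

*(H1) for some $K$, there are arbitrarily large $K$-regular discs centred at $0$;*

*(H2) for $\mu$-a.e. $x$ and some $K=K(x)$, there are arbitrarily small $K$-regular discs centred at $x$.*

*Then for every $z\in\mathbb C$ there is a unique family of harmonic balls centred at $z$ satisfying (a) and (b).*

The new ingredient is Lemma 5, which replaces the Harnack-type estimate. Its proof combines two familiar devices. One is to move to a point where a subharmonic function is nearly maximal on a suitable scale, in the spirit of Domar [Do]; we do this by a penalised maximum, as in Ekeland's principle [Ek]. The other is comparison with a normalised Green potential, as in capacity bounds for harmonic measure.

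The remaining steps follow known lines and are proved in full. Passing from non-degeneracy to a null free boundary is the classical porosity argument (see [Ca]). The use of density points and the rooted measure for this purpose comes from [BG]. The uniqueness argument condenses that of [BG, Section 9], which follows Sakai. The separate geometric results of [BG, Theorem 1.2] are not treated here.

We use textbook potential theory [Ra], the Besicovitch density theorem [Ma, Corollary 2.14], and three standard facts about $\mu_0$ stated in Section 5.

## 2. Preliminaries

Throughout Sections 2–4, $\mu$ satisfies (H1) and (H2).

**Subdiscs.** Let $B$ be a $K$-regular disc of radius $r$, and let $B'\subset B$ be a disc of radius $\rho r$. Directly from (2),

$$B'\text{ is }K'\text{-regular and }\mu(B')\ge\mu(B)/K',\qquad\text{where }K'=K^2\rho^{-K}.\tag{3}$$

By (H1), every disc is therefore regular for some constant. In particular, $\mu$ charges every nonempty open set. Also $\mu(\mathbb C)=\infty$, because $\mu(\mathbb D)\le KR^{-1/K}\mu(B(0,R))$ along the radii in (H1).

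**Potentials.** Put $L=\Delta/2\pi$, in the sense of distributions. For a finite measure $\nu$ of compact support, let $U^\nu(x)=\int\log|x-y|\,\nu(dy)$, so that $LU^\nu=\nu$. We write $U_A$ when $\nu=\mu|_A$. By Fubini's theorem,

$$\int\log^+\frac{\rho}{|x-y|}\,\nu(dy)=\int_0^\rho\nu(B(x,s))\,\frac{ds}{s}.$$

If $0\le\nu\le\mu$, then by (2) this tends to $0$ with $\rho$, locally uniformly in $x$. So $U^\nu$ is continuous, as a locally uniform limit of potentials with truncated kernels.

For such $\nu$ and a disc $B$ of radius $r$, the Green potential $G_B\nu=\int_BG_B(\cdot,y)\,\nu(dy)$ is the Poisson integral of $U^\nu$ minus $U^\nu$. It is continuous on $\overline B$, vanishes on $\partial B$, and satisfies $LG_B\nu=-\nu$ in $B$. Since $G_B(x,y)\le\log(2r/|x-y|)$,

$$0\le G_B\nu(x)\le\int_0^{2r}\nu(B(x,s))\,\frac{ds}{s}.\tag{4}$$

**Lemma 3.** *A bounded open set $A\ni z$ is a harmonic ball centred at $z$ if and only if $U_A(x)=\mu(A)\log|x-z|$ for all $x\notin A$.*

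*Proof.* The condition says that (1) holds for $f=\log|\cdot-x|$ whenever $x\notin A$. It is necessary because $\log|\cdot-x|+G_O(\cdot,x)$ is harmonic in any disc $O\supset\overline A\cup\{x\}$.

Conversely, by Fubini's theorem the condition gives (1) for $U^\lambda$, for every finite signed measure $\lambda$ with compact support outside $A$. A function $f$ of the first kind equals $U^\lambda$ on $A$ with $\lambda=L(\chi f)$, where $\chi$ is a smooth cutoff equal to $1$ near $\overline A$. For $y\in O\setminus A$, the function $G_O(\cdot,y)$ equals $U^\lambda$ on $A$ with $\lambda=\omega_y-\delta_y$, where $\omega_y$ is harmonic measure on $\partial O$ from $y$. Integrating in $y$ gives (1) for the second kind. ∎

The next lemma is the classical solution of the obstacle problem.

**Lemma 4.** *Let $D$ be a disc, and let $\psi:\overline D\to[-\infty,\infty)$ be continuous and vanish on $\partial D$. Then $\psi$ has a least superharmonic majorant $w$ in $D$. It is nonnegative, continuous, and harmonic on $\{w>\psi\}$.*

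*Proof.* Superharmonic majorants are nonnegative by the minimum principle, so we may replace $\psi$ by $\max(\psi,-1)$. Let $w$ be the infimum of all superharmonic majorants $f$.

For a disc $B$ with $\overline B\subset D$, let $f_B\le f$ be the Poisson modification of $f$ in $B$, and let $\eta$ be the oscillation of $\psi$ on $\overline B$. Then $f_B+\eta$ is again a superharmonic majorant. The functions $f_B$ form a downward directed family, so $H=\inf_f f_B$ is harmonic in $B$. Moreover $H\le w\le H+\eta$. Shrinking $B$ shows that $w$ is continuous. It inherits the super-mean-value inequality, so it is superharmonic.

If $w(x)>\psi(x)$ and $B$ is a small disc about $x$, then $w_B\ge\psi$. By minimality $w=w_B$. ∎

## 3. Non-degeneracy and the free boundary

Call $v$ a **solution** in an open set if it is continuous there and

$$v\ge0,\qquad 0\le Lv\le\mu,\qquad Lv=\mu\ \text{ on }\{v>0\}.$$

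Given $B=B(x,r)$, we may replace $\mu$ and $v$ by $\mu(x+r\,\cdot)/\mu(B)$ and $v(x+r\,\cdot)/\mu(B)$. This preserves solutions and regularity, and *normalises* $B$ to the unit disc with mass $1$.

**Lemma 5** (Non-degeneracy). *For each $K\ge1$ there is $\kappa(K)>0$ with the following property. If $v$ is a solution in a $K$-regular disc $B$ and $v\le\kappa(K)\mu(B)$, then $v=0$ on the concentric disc of half the radius.*

*Proof.* Normalise $B$ to $\mathbb D$. Put $N=2K+1$ and $\kappa(K)=\varepsilon^N$, where $\varepsilon\in(0,1/8]$ is so small that for all $0<\ell\le\varepsilon$,

$$K\ell(1+2\ell)^N\le1\qquad\text{and}\qquad 2N\ell<\frac{\log2}{K\log(eK^2\ell^{-2K})}.\tag{5}$$

Suppose that $v(x_0)>0$ for some $x_0$ with $|x_0|<1/2$.

*A point where $v$ is nearly maximal.* The function $v^{1/N}-|\cdot-x_0|$ is positive at $x_0$ and negative outside $\overline{B(x_0,\varepsilon)}$. It therefore attains its maximum at some $x$ with $|x|<5/8$. Put $\ell=v(x)^{1/N}\in(0,\varepsilon]$. Maximality gives $v(y)^{1/N}\le\ell+|y-x|$ for all $y\in\mathbb D$. So on the closure of $B'=B(x,2\ell^2)$,

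$$v\le S:=\ell^N(1+2\ell)^N,\qquad\text{while}\qquad 1-\frac{v(x)}S=1-(1+2\ell)^{-N}\le2N\ell.\tag{6}$$

*A comparison function.* Let $\nu=\mu|_{B(x,\ell^2)}$, let $m\ge\ell^{2K}/K$ be its mass, and let $p=G_{B'}\nu$. Since $G_{B'}(x,y)=\log(2\ell^2/|x-y|)$, we have $p(x)\ge m\log2$. By (4) and (2),

$$p\le\int_0^1\min\big(m,Ks^{1/K}\big)\frac{ds}s=Km\log\frac{eK}m=:P.$$

The first inequality in (5) gives $S\le m\le P$.

*The maximum principle.* The function $f=v+(S/P)p$ is subharmonic in $W=B'\cap\{v>0\}$, because $Lf=\mu-(S/P)\nu\ge0$ there. At each point of $\partial W$, either $v=0$ or $p=0$, and in both cases $f\le S$. Hence $f(x)\le S$. Together with (6), this gives

$$\frac{\log2}{K\log(eK^2\ell^{-2K})}\le\frac{p(x)}P\le1-\frac{v(x)}S\le2N\ell,$$

contradicting (5). ∎

**Lemma 6** (Null boundary). *If $v$ is a solution in an open set $V$, then $\mu(V\cap\partial\{v>0\})=0$.*

*Proof.* Let $Z=\{v=0\}$. By the density theorem, $\mu$-a.e. $x\in Z$ satisfies

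$$\frac{\mu(B(x,r)\setminus Z)}{\mu(B(x,r))}\to0\quad\text{as }r\to0,$$

and also satisfies (H2) with some $K$. It suffices to show that every such $x$ is interior to $Z$.

Put $K'=2^KK^2$, and choose $\delta\in(0,1/4)$ with $3K^2(4\delta)^{1/K}\le\kappa(K')/K'$. Take a $K$-regular disc $B(x,r)\subset V$ for which the ratio above is less than $\delta^K/K$, and normalise it to $\mathbb D$.

Let $|y|<1/2$. By (2), the disc $B(y,\delta)$ has mass at least $\delta^K/K$, so it contains a zero $y'$ of $v$. Let $p=G_{B(y,2\delta)}(Lv)$. Since $0\le Lv\le\mu$, (4) and (2) give $0\le p\le K^2(4\delta)^{1/K}$. The function $v+p$ is nonnegative and harmonic in $B(y,2\delta)$. By Harnack's inequality,

$$v(y)\le(v+p)(y)\le3(v+p)(y')=3p(y')\le\kappa(K')/K'.$$

By (3), Lemma 5 now applies in $B(0,1/2)$. Thus $v=0$ on $B(0,1/4)$. ∎

## 4. Proof of Theorem 2

Fix $z\in\mathbb C$ and $T>0$. We first construct the family for $0<t<T$.

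Let $K$ be as in (H1), and put $K'=8^KK^2$. Since $\mu(\mathbb C)=\infty$, there is a $K$-regular disc $D=B(0,R)$ with

$$|z|<R/4\qquad\text{and}\qquad T\log16\le\kappa(K')\mu(D)/K'.\tag{7}$$

**Step 1: The obstacle problem.** Put $g=G_D(\cdot,z)$ and $\varphi=G_D\mu$. For $0\le t<T$, let $w_t$ be the least superharmonic majorant of $\varphi-tg$, given by Lemma 4. Define

$$v_t=w_t-\varphi+tg,\qquad\Omega_t=\{v_t>0\}.$$

Then $v_0=0$. For $s<t$, minimality gives $w_t\le w_s\le w_t+(t-s)g$. That is,

$$0\le v_t-v_s\le(t-s)g\qquad\text{on }D\setminus\{z\}.\tag{8}$$

Let $t>0$. Since $w_t\ge0$, the open set $\Omega_t$ contains $z$. By Lemma 4,

$$Lv_t\le\mu-t\delta_z\ \text{ in }D,\qquad\text{with equality on }\Omega_t.$$

The function $v_t$ is subharmonic in $D\setminus\{z\}$. Indeed, it is subharmonic where it is positive, and the sub-mean-value inequality is trivial at its zeros. So $v_t$ is a solution in $D\setminus\{z\}$.

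By (8), $v_t$ tends to $0$ at $\partial D$. On a component of $\Omega_t$ not containing $z$, it would thus be a positive subharmonic function with zero boundary values. Hence $\Omega_t$ is connected.

**Step 2: Confinement.** Let $|x|=R/2$. The disc $B(x,R/8)$ lies at distance at least $R/8$ from $z$, so on it $v_t\le Tg\le T\log16$. By (3), (7) and Lemma 5, $v_t(x)=0$. As $\Omega_t$ is connected, $\Omega_t\subset B(0,R/2)$. We extend $v_t$ by zero to $\mathbb C$.

**Step 3: The harmonic balls.** Let $\Lambda_t$ be the interior of $\overline{\Omega_t}$. Since $\Omega_t\subset\Lambda_t\subset\overline{\Omega_t}$, this set is bounded, connected, contains $z$, and is the interior of its closure.

Lemma 6 gives $\mu(\partial\Omega_t)=0$. It follows that $\mu(\partial\Lambda_t)=0$ and

$$Lv_t=\mu|_{\Lambda_t}-t\delta_z\qquad\text{in }\mathbb C.$$

Since $v_t$ has compact support, testing against the constant $1$ gives $\mu(\Lambda_t)=t$. Convolving with $\log|\cdot|$ gives

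$$v_t=U_{\Lambda_t}-t\log|\cdot-z|.\tag{9}$$

By continuity, (9) holds at every point other than $z$. As $v_t=0$ outside $\Lambda_t$, Lemma 3 shows that $\Lambda_t$ is a harmonic ball.

**Step 4: Continuity.** By (8), the sets $\Omega_t$ increase and $\Omega_t=\bigcup_{s<t}\Omega_s$. Since $\overline{\Omega_t}=\overline{\Lambda_t}$ is compact, this gives left continuity in the Hausdorff distance.

Now let $0\le t<T$ and $x\in D\setminus(\overline{\Omega_t}\cup\{z\})$. By (8), $v_s\to v_t=0$ uniformly on a small disc about $x$ as $s\downarrow t$. That disc is regular, so Lemma 5 gives $x\notin\overline{\Omega_s}$ for $s$ close to $t$. Therefore

$$\bigcap_{s>t}\overline{\Omega_s}=\overline{\Omega_t}\cup\{z\}.$$

Decreasing compact sets converge to their intersection. For $t>0$ this proves right continuity, and for $t=0$ it gives $\bigcap_{s>0}\Lambda_s=\{z\}$. So (a) and (b) hold for $0<t<T$.

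**Step 5: Uniqueness.** Let $(A_t)_{0<t<T}$ be an increasing family of harmonic balls centred at $z$, such that $\mu(A_t)=t$ and each $A_t$ is the interior of its closure. We show that $A_t=\Lambda_t$.

The continuous function $u_s=U_{\Lambda_s}-U_{A_s}$ satisfies $Lu_s=(1_{\Lambda_s}-1_{A_s})\mu$. By Lemma 3 and (9), $u_s=v_s\ge0$ outside $A_s$. It is superharmonic in $A_s$, so $u_s\ge0$ everywhere.

Fix $t$ and a disc $B$ disjoint from $\overline{\Lambda_t}$. For $s\le t$, the function $u_s$ is nonnegative and superharmonic in $B$, and it vanishes on $B\setminus A_s$. By the strong minimum principle, either $B\subset A_s$ or $u_s\equiv0$ in $B$. In the second case $\mu(A_s\cap B)=0$. Thus

$$\mu(A_s\cap B)\in\{0,\mu(B)\}\qquad\text{for }0<s\le t.$$

The left side is a $1$-Lipschitz function of $s$ and is at most $s$. It therefore vanishes identically, and the open set $A_t\cap B$ is empty.

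This proves $A_t\subset\overline{\Lambda_t}$, and hence $A_t\subset\Lambda_t$. The two sets have the same mass, so the open set $\Lambda_t\setminus\overline{A_t}$ is empty. Hence $\Lambda_t\subset\operatorname{int}\overline{A_t}=A_t$.

Finally, Step 5 shows that the families constructed for different values of $T$ agree where both are defined. They form a single family $(\Lambda_t)_{t>0}$ satisfying (a) and (b), which is unique by Step 5. ∎

## 5. Proof of Theorem 1

It remains to verify (H1) and (H2) for $\mu_\alpha$, almost surely. We use three standard facts about the non-atomic Radon measure $\mu_0$.

**Scaling** ([DS, Proposition 2.1] and the affine invariance of $h$ modulo constants). For fixed $x\in\mathbb C$ and $r>0$, the measure $\mu_0(x+r\,\cdot)$ is a random positive multiple of a measure with the law of $\mu_0$.

**Moments** ([RV, Propositions 3.5–3.7]; [BP, Chapter 3]). Put $\xi(q)=\gamma Qq-\gamma^2q^2/2$. For every real $q<4/\gamma^2$,

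$$\mathbb E\big[\mu_0(B(y,s))^q\big]\le C_q\,s^{\xi(q)}\qquad\text{for }|y|\le3,\ 0<s\le1.$$

**Girsanov's formula** ([DS, Section 3.3]; [Sh, Theorem 4]). For measurable $F\ge0$,

$$\mathbb E\int F(x,\mu_0)\,\mu_0(dx)=\int\mathbb E\Big[F\big(x,e^{\gamma^2\Gamma(x,\cdot)}\mu_0\big)\Big]\,|x|_+^{\gamma^2}\,dx.$$

**Lemma 7.** *For each $\alpha<Q$, almost surely $\mathbb D$ is $K$-regular for $\mu_\alpha$, for some random finite $K$.*

*Proof.* Below, $C$ is a finite random constant that may change from line to line.

Fix $q\in(1,4/\gamma^2)$. Then $\xi(q)-2=(q-1)(2-\gamma^2q/2)>0$. Choose $0<a<(\xi(q)-2)/q$ and $b>2-\xi(-1)$. Let $\mathcal B_n$ consist of the $O(4^n)$ discs of radius $2^{-n}$ centred in $2^{-n}\mathbb Z^2\cap B(0,3)$. By the moment bound,

$$\sum_{n\ge0}\sum_{B\in\mathcal B_n}\Big[\big(2^{an}\mu_0(B)\big)^q+\big(2^{bn}\mu_0(B)\big)^{-1}\Big]$$

has finite expectation, so its terms are almost surely bounded. Every small disc centred in $B(0,2)$ lies between two of these discs with radii comparable to its own. Hence

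$$C^{-1}s^b\le\mu_0(B(y,s))\le Cs^a\qquad\text{for }|y|<2,\ 0<s\le1.\tag{10}$$

Next consider the origin. Since $\xi'(0)=\gamma Q>\alpha\gamma$, there are $\theta\in(0,1)$ and $c>0$ with $\xi(\theta)>(\alpha\gamma+c)\theta$. Then

$$\sum_{n\ge0}\big(2^{(\alpha\gamma+c)n}\mu_0(B(0,2^{-n}))\big)^\theta$$

has finite expectation, so $\mu_\alpha(\{2^{-n-1}\le|x|<2^{-n}\})\le C2^{-cn}$. Summing over annuli gives $\mu_\alpha(B(0,\rho))\le C\rho^c$ for $0<\rho\le1$.

Put $d=|\alpha|\gamma$. On $\{\rho\le|x|\le2\}$, the weight $|x|^{-\alpha\gamma}$ lies between $(\rho/2)^d$ and $(2/\rho)^d$. For $y\in\mathbb D$ and $0<s\le1$, the disc $B(y,s)$ contains a disc of radius $s/4$ on which $|x|\ge s/2$. So (10) gives

$$C^{-1}s^{b+d}\le\mu_\alpha(B(y,s))\le C(\rho^c+\rho^{-d}s^a).$$

With $\rho=s^{a/(c+d)}$, the upper bound becomes $Cs^{ac/(c+d)}$. This proves (2) for large $K$. ∎

Let $k(\mu,x,r)$ be the least integer $K$ for which $B(x,r)$ is $K$-regular for $\mu$, or $\infty$ if there is none. This is a measurable function, since after normalisation it suffices to check (2) for rational $y$ and $s$.

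**Proof of (H1).** Regularity is unaffected by multiplying the measure by a constant. By scaling, the law of $k(\mu_\alpha,0,r)$ therefore does not depend on $r$. For any deterministic sequence of radii $r_n$, Fatou's lemma gives

$$\mathbb P\Big[\liminf_n k(\mu_\alpha,0,r_n)>K\Big]\le\mathbb P\big[k(\mu_\alpha,0,1)>K\big].$$

The right side tends to $0$ as $K\to\infty$, by Lemma 7. Hence

$$\liminf_n k(\mu_\alpha,0,r_n)<\infty\qquad\text{almost surely}.\tag{11}$$

Taking $r_n=2^n$ proves (H1).

**Proof of (H2).** Call $x$ *good* for $\mu$ if $\liminf_n k(\mu,x,2^{-n})<\infty$. This property is unchanged when $\mu$ is multiplied by a function that is continuous and positive near $x$.

Since $\gamma<Q$, we may apply (11) with $\alpha=\gamma$ and $r_n=2^{-n}$. So $0$ is almost surely good for $|\cdot|^{-\gamma^2}\mu_0$. By translation, each fixed $x$ is almost surely good for $|\cdot-x|^{-\gamma^2}\mu_0$, and therefore for $e^{\gamma^2\Gamma(x,\cdot)}\mu_0$.

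Apply Girsanov's formula to the indicator that $x$ is not good. It shows that almost surely $\mu_0$-a.e. $x$ is good for $\mu_0$. The weight $|\cdot|^{-\alpha\gamma}$ is continuous and positive off the null set $\{0\}$. So $\mu_\alpha$-a.e. $x$ is good for $\mu_\alpha$, which is (H2).

The conditions (H1) and (H2) involve neither $z$ nor $t$. On the event of probability one where they hold, Theorem 2 gives the conclusion of Theorem 1 for all centres and all masses simultaneously. ∎
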